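# Asymptotic normality of degree-degree dependencies in uniform graphs with given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** To decide whether the mixing pattern of a network is more than a by-product of its degrees, one compares the network with a uniformly chosen simple graph with the same degrees. The outcome is usually reported as a $z$-score, which presumes that the statistic is approximately normal in this null model. The existing tools for proving this need a bounded second moment of the degrees, or an asymptotic formula for the number of graphs.

We prove asymptotic normality without either. Let $M$ be the sum of the degrees. Our only assumption is that the vertices of degree above $M^{2/3-\varepsilon}$ have total degree at most $M^{1-\varepsilon}$. This holds for every power law with finite mean, and for every degree sequence on $n$ vertices with average degree at least $n^{1/2+\varepsilon}$. The theorem covers Spearman's rho, as well as rich-club counts and the modularity of a fixed partition. For scale-free graphs we also identify the limiting variance of Spearman's rho.

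## 1 Introduction

Newman [19] proposed to measure the dependency between the degrees of neighbouring vertices by Pearson's coefficient. Van der Hofstad and Litvak [12] showed that this coefficient is unreliable for heavy-tailed degrees, and that Spearman's rho converges under very general conditions. Such laws of large numbers have since been derived from local convergence [21].

A consistent estimator does not yet tell us whether an observed value is significant. A simple graph has little room for edges between its hubs, so the degrees alone create dependencies. The standard remedy, popularized by Maslov and Sneppen [17], is to compare the network with the *uniform simple graph* with the same degrees. This graph can now be sampled in polynomial time for every degree sequence [20]. Much less is known about the law of the statistic that is being sampled.

Limit theorems are available for more tractable substitutes. In the configuration model, a sum over edges is a sum over a random matching, which is close to the setting of Hoeffding [10]. Barbour and Röllin [2] treat general local statistics of that model, and [11] treats Pearson's coefficient in its erased version. Janson [15] transfers normal limits to the simple graph under a second moment condition; see also [13]. Beyond this, precise results on the uniform model rest on enumeration, for example for dense tame sequences [3, 14], nearly regular sequences [16], and power laws with a sufficiently large exponent [8]. For general degrees, first-order approximations are studied in [18].

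In this paper we prove a central limit theorem in the uniform model without counting graphs. The graph may be sparse or dense. It may have a dense core and a sparse periphery, and its edge probabilities may be arbitrarily close to $0$ or $1$.

The one substantial outside input is the three-row inequality of Fu, Qin and Wang [7], which they proved in order to show rapid mixing of the swap chain. We use it to bound variances. The rest of the proof studies the covariances between the edges and a suitable test function. These covariances sum to zero at each vertex, because the degrees are fixed. Switchings show that, after normalization, they are approximately of the form $\alpha_u+\beta_v$. Together, these two properties force them to be small. The switching step is an instance of Stein's exchangeable pairs [22], and the last step resembles the use of closed and exact forms in Varadhan's non-gradient method [23].

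Section 2 proves variance bounds that hold for every degree sequence. Section 3 states and proves the main result, Theorem 3.2. Section 4 applies it to Spearman's rho, and Section 5 describes what remains open.

## 2 Variances of edge statistics

We fix notation in Section 2.1 and state the variance bound in Section 2.2. Its main ingredient, an inequality for resampling two vertices, is proved in Section 2.3.

### 2.1 Definitions and notations

Let $d_1\ge\dots\ge d_n\ge1$ be graphical, and let $M=\sum_v d_v$. Let $G$ be uniform among the simple graphs on $\{1,\dots,n\}$ with these degrees. We write $X_{uv}$ for the indicator of the edge $uv$ and $p_{uv}=\mathbb E X_{uv}$, with $X_{vv}=0$. An *edge statistic* is a sum $W=\sum_{u<v}a_{uv}X_{uv}$ with deterministic symmetric weights.

For a pair $\theta=\{i,j\}$, let $\mathcal D_\theta$ be the set of vertices outside $\theta$ that are adjacent to exactly one of $i,j$. For $k\in\mathcal D_\theta$ put $\xi_k=X_{ik}-X_{jk}\in\{\pm1\}$. Condition on $X_{ij}$ and on all edges disjoint from $\theta$. This fixes $\mathcal D_\theta$, and leaves $\xi$ uniform among the sign vectors with sum $d_i-d_j$. We call the resulting set of graphs a *$\theta$-fibre*, and write $\mathbb E_\theta$ for the conditional expectation.

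On a fibre, the numbers of plus and minus signs are $d_i-c$ and $d_j-c$ for some $c\ge0$. Hence, for $d_i\ge d_j$ and $k\notin\theta$,

$$\mathbb P(X_{ik}=1,X_{jk}=0)\ge \frac{d_i}{d_j}\,\mathbb P(X_{ik}=0,X_{jk}=1),\tag{2.1}$$

$$p_{ik}\ge p_{jk},\qquad \sum_{k\notin\theta}(p_{ik}-p_{jk})=d_i-d_j.\tag{2.2}$$

If the coefficients $\ell_k$ are constant on fibres, then the variance formula for sampling without replacement gives

$$\mathbb E_\theta\Big(\sum_{k\in\mathcal D_\theta}\ell_k\xi_k\Big)^2\le 2\sum_{k\in\mathcal D_\theta}\ell_k^2+\Big(\frac{d_i-d_j}{|\mathcal D_\theta|}\sum_{k\in\mathcal D_\theta}\ell_k\Big)^2.\tag{2.3}$$

### 2.2 A bound for every degree sequence

**Theorem 2.1 (Variance of edge statistics).** *For every graphical degree sequence and every edge statistic,*
$$\operatorname{Var}(W)\le16\sum_{u<v}a_{uv}^2\operatorname{Var}(X_{uv}).$$
*If all $|a_{uv}|\le1$, then also $\mathbb E(W-\mathbb EW)^4\le CM^2$ for an absolute constant $C$.*

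We first treat the edges at a single vertex, and then combine the vertices. A related passage from vertices to edges is used for Holant measures in [5]. The first lemma follows the sector-stability method of Alimohammadi, Anari, Shiragur and Vuong [1], which builds on Heilmann and Lieb [9].

**Lemma 2.2 (Edges at one vertex).** *For all $v\ne k$, all real $t$ and all $f_l\in[-1,1]$,*
$$\sum_{l\ne k}|\operatorname{Cov}(X_{vk},X_{vl})|\le3\operatorname{Var}(X_{vk}),\qquad \mathbb E\,e^{t\sum_lf_l(X_{vl}-p_{vl})}\le e^{2t^2d_v}.$$

*Proof.* All indices below differ from $v$. Let $q(z)$ be the coefficient of $\prod_k x_k^{d_k}$ in
$$\prod_{k<l}(1+x_kx_l)\prod_k(1+z_kx_k).$$
The product has no zeros when all variables have positive real part. By the theorems of Gauss–Lucas and Hurwitz, this property survives differentiation and setting a variable to zero, unless the result vanishes identically. So $q$ has the property. By Hurwitz's theorem, so do its lowest and highest homogeneous parts. All degrees in $q$ have the same parity, and the homogeneous part $q_*$ of degree $d_v$ is the generating polynomial of the neighbourhood of $v$.

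Suppose that all $|\arg z_k|<\pi/4$, and write $q(\lambda z)=\lambda^{r}R(\lambda^2)$, where $r$ is the lowest degree in $q$. All zeros of $R$, and hence of its non-zero derivatives, have negative real part. Thus no coefficient of $R$ vanishes, and $q_*(z)\ne0$.

We may assume that $X_{vk}$ is not constant. Write $q_*=A+z_kB$. On the same sector, $A$ and $B$ do not vanish by Hurwitz's theorem, and $|\arg(B/A)|\le3\pi/4$. Substitute $z_l=\lambda_le^{s_lw}$, with $\lambda_l>0$ and $s_l=\pm1$. Then $w\mapsto\log(B/A)$ maps the horizontal strip of half-width $\pi/4$ into that of half-width $3\pi/4$. By the Schwarz–Pick lemma, its derivative at $0$ has modulus at most $3$. This derivative equals
$$\sum_{l\neq k}s_l\operatorname{Cov}(X_{vk},X_{vl})/\operatorname{Var}(X_{vk}),$$
computed under the measure tilted by $\prod_l\lambda_l^{X_{vl}}$.

This proves the first claim under every such tilt. Consequently, under every tilt and for all real weights,

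$$\operatorname{Var}\Big(\sum_lf_lX_{vl}\Big)\le4\sum_lf_l^2\operatorname{Var}(X_{vl}).\tag{2.4}$$

For $|f_l|\le1$, the logarithm of the moment generating function therefore has second derivative at most $4d_v$. ∎

**Lemma 2.3 (Combining vertices).** *Let $F$, $F_v$ and $F_\theta$ be functions of $G$. Suppose that $F-F_i-F_j+F_\theta$ is constant on $\theta$-fibres for every $\theta=\{i,j\}$. Then*
$$\operatorname{Var}(F)^{1/2}\le\Big(2\sum_v\operatorname{Var}F_v\Big)^{1/2}+\Big(\sum_\theta\operatorname{Var}F_\theta\Big)^{1/2}.$$

The proof is given in Section 2.3.

*Proof of Theorem 2.1.* Let $W_v=\sum_ka_{vk}(X_{vk}-p_{vk})$ and $S=W-\mathbb EW$. Then $S-W_i-W_j$ is constant on $\{i,j\}$-fibres. Lemma 2.3 and (2.4) give the first claim.

For the second, take $F=S^2$, $F_v=2SW_v-W_v^2$ and $F_\theta=2W_iW_j$, so that $F-F_i-F_j+F_\theta=(S-W_i-W_j)^2$. Lemma 2.2 gives $\mathbb EW_v^4\le Cd_v^2$. By Cauchy–Schwarz,
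$$\operatorname{Var}(S^2)\le C\big(M\sqrt{\mathbb ES^4}+M^2\big).$$
Since $\mathbb ES^2\le8M$, the claim follows. ∎

We also need Lemma 2.3 for sums $F=\sum_sF_s$, where $s=(v_1,\dots,v_4)$ runs over a product of four disjoint vertex sets and $F_s$ depends only on the edges within $s$. For $S\subseteq\{1,2,3,4\}$, let $F(v_S)$ be the sum over those $s$ whose coordinates in $S$ equal $v_S$. Take $F_v$ and $F_\theta$ to be the sums over the $s$ that contain $v$ and $\theta$, respectively. This gives

$$\operatorname{Var}F\le4\sum_{|S|\in\{1,2\}}\ \sum_{v_S}\operatorname{Var}F(v_S).\tag{2.5}$$

### 2.3 Resampling two vertices

Let $Q_\theta=I-\mathbb E_\theta$, an orthogonal projection in $L^2$ of the uniform measure. Put $H=\sum_\theta Q_\theta$ and $H_i=\sum_{\theta\ni i}Q_\theta$. We use the following result.

**Three-row inequality** (Fu, Qin and Wang [7, Theorem 5.1]). *For a uniform binary matrix with three rows and any feasible row and column sums, every function $f$ satisfies*
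$$\sum_{i=1}^3\operatorname{Var}\big(\mathbb E[f\mid\text{row }i]\big)\le2\operatorname{Var}f.$$

The expansion of $H^2$ below is due to Caputo [4] and is used in [7]. Rapid mixing was extended to simple graphs in [20], and to our knowledge the treatment of disjoint pairs below is the one used there. We give the details because we need an intermediate inequality rather than the mixing time.

*Proof of Lemma 2.3.* Write $\|Hf\|^2=\Sigma_2+\Sigma_1+\Sigma_0$, where $\Sigma_r$ is the sum of $\langle Q_\theta f,Q_{\theta'}f\rangle$ over ordered pairs with $|\theta\cap\theta'|=r$. We first show that $\Sigma_1\ge0$ and $\Sigma_0\ge0$.

*Intersecting pairs.* Fix a triple $T$ and condition on the edges disjoint from $T$. This fixes the number of edges inside $T$. The edges leaving $T$ form a matrix with three rows. If $T$ spans one edge, append a column marking its two ends. If $T$ spans two edges, append a column marking their common vertex.

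The result is a uniform matrix with fixed margins. For $\theta\subset T$, the operator $\mathbb E_\theta$ conditions on the remaining row. By the three-row inequality, the non-zero eigenvalues of $H_T=\sum_{\theta\subset T}Q_\theta$ are at least $1$, so $H_T^2-H_T\ge0$. Summing over $T$ gives $\Sigma_1\ge0$.

*Disjoint pairs.* Let $\theta=\{i,j\}$ and $\theta'=\{k,l\}$. Let $\tau$ exchange the two perfect matchings between $\theta$ and $\theta'$ when the edges between them form such a matching, and do nothing otherwise. Put $L_{\theta\theta'}=(I-\tau)/2$. On a $\theta$-fibre with $k,l\in\mathcal D_\theta$, let $T_{\theta\theta'}$ be the projection onto the centred indicator of $\xi_k=\xi_l$. On other fibres, let it be zero. We claim that

$$\langle Q_\theta f,Q_{\theta'}f\rangle\ge\|L_{\theta\theta'}f\|^2-\tfrac12\|T_{\theta\theta'}f\|^2-\tfrac12\|T_{\theta'\theta}f\|^2.\tag{2.6}$$

Condition on $X_{ij}$, on $X_{kl}$, on the edges disjoint from $\theta\cup\theta'$, and on the number of neighbours that each other vertex has in $\theta$ and in $\theta'$. This fixes the number $b$ of edges between $\theta$ and $\theta'$. Let $\xi$ and $\xi'$ be the sign vectors of $\theta$ and $\theta'$ on the other vertices. They determine the row sums and the column sums of the $2\times2$ block $\theta\times\theta'$, respectively.

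If $b\ne2$, each $(\xi,\xi')$ allows exactly one block. The two projections then commute and $L_{\theta\theta'}=0$, so (2.6) holds.

If $b=2$, let $Y$ indicate that the row sums differ from $(1,1)$, and let $Y'$ do the same for the column sums. The number of blocks allowed by $(\xi,\xi')$ is $2-Y-Y'$. Here $\mathbb E_\theta$ conditions on $\xi'$, and $\mathbb E_{\theta'}$ conditions on $\xi$. Thus $\xi$ and $\xi'$ interact only through $(Y,Y')$. It follows that the space $\mathcal K$ of functions of $(Y,Y')$ is invariant under both operators, and that $\mathbb E_\theta\mathbb E_{\theta'}=0$ on $\mathcal K^\perp$.

On $\mathcal K^\perp$, the product $Q_\theta Q_{\theta'}$ is therefore a projection, and its range contains that of $L_{\theta\theta'}$. On $\mathcal K$, the range of $Q_\theta$ lies in that of $T_{\theta\theta'}$, and likewise with the pairs exchanged. Cauchy–Schwarz on $\mathcal K$ now gives (2.6).

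To deduce $\Sigma_0\ge0$, it suffices to show that $\sum_{\theta'}T_{\theta\theta'}\le\sum_{\theta'}L_{\theta\theta'}$ on each $\theta$-fibre. Let $N=|\mathcal D_\theta|$. The functions on the fibre split into inequivalent irreducible representations $U_r$ of the symmetric group, with $r\le N/2$ and $\dim U_r=\binom Nr-\binom N{r-1}$. The operator $\sum_{\theta'}L_{\theta\theta'}$ acts on $U_r$ as the scalar $r(N-r+1)/2$; see [6].

The operator $\sum_{\theta'}T_{\theta\theta'}$ is also scalar on each $U_r$. It vanishes unless $r\in\{1,2\}$, and its trace is at most $\binom N2$. Its eigenvalue is thus at most $N/2$ on $U_1$. On $U_2$, which requires $N\ge4$, it is at most $(N-1)/(N-3)\le N-1$. Hence $\Sigma_0\ge0$.

*Conclusion.* We have shown that
$$\sum_\theta\|Q_\theta f\|^2=\Sigma_2\le\|Hf\|^2,\qquad\sum_i\|H_if\|^2=2\Sigma_2+\Sigma_1\le2\|Hf\|^2.$$
Switchings connect all graphs with given degrees, so the kernel of $H$ consists of the constants. Choose $f$ with $Hf=F-\mathbb EF$. Then
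$$\operatorname{Var}F=\sum_\theta\langle F,Q_\theta f\rangle=\sum_i\langle F_i,H_if\rangle-\sum_\theta\langle F_\theta,Q_\theta f\rangle.$$
Since $H_if$ and $Q_\theta f$ have mean zero, Cauchy–Schwarz completes the proof. ∎

## 3 Asymptotic normality

We now consider degree sequences with $M\to\infty$.

**Condition 3.1 (Few edges at very large hubs).** *For some fixed $\varepsilon\in(0,2/3)$,*
$$\sum_{v:\ d_v>M^{2/3-\varepsilon}}d_v\le M^{1-\varepsilon}.$$

**Theorem 3.2 (Central limit theorem in the uniform model).** *Assume Condition 3.1. Fix $m\ge1$ and a symmetric Lipschitz function $\Phi$ on $[0,1]^m\times[0,1]^m$. Give the vertices arbitrary deterministic labels $z_v\in[0,1]^m$, and let*
$$W=\sum_{u<v}\Phi(z_u,z_v)X_{uv},\qquad Z=\frac{W-\mathbb EW}{\sqrt M},\qquad\sigma^2=\operatorname{Var}Z.$$
*There is $c=c(\varepsilon,m)>0$ such that, for every $T$,*
$$\sup_{|t|\le T}\big|\mathbb Ee^{itZ}-e^{-\sigma^2t^2/2}\big|=O(M^{-c}),$$
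*uniformly over the degree sequences and the labels. In particular, if $\liminf\sigma>0$, then*
$$\frac{W-\mathbb EW}{\sqrt{\operatorname{Var}W}}\xrightarrow{d}N(0,1).$$

The labels can be degree ranks, indicators of vertex sets, or other covariates. Linear combinations of such statistics are again of this form, so finitely many of them are jointly asymptotically normal. We do not assume that the degree distribution converges.

The proof occupies the rest of this section. We may assume that $|\Phi|\le1$, that $T\ge1$ and that $M$ is large. We write $x\lesssim y$ for $x\le C(\log M)^Cy$, where $C$ depends only on $\varepsilon,m,\Phi,T$. Set
$$\Delta=M^{2/3-\varepsilon},\qquad\eta=M^{-\varepsilon/(10(m+2))},\qquad\delta=\eta^{1/500},\qquad\rho=\delta^{-3}.$$

### 3.1 Reduction to covariances between classes

Set aside the vertices of degree above $\Delta$, and partition the others at three levels.

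1. Sort them into *bins* according to $\lfloor\log d_v/\log(1+\eta)\rfloor$.
2. Cut each bin into *classes* of total degree at most $2\eta M$, within which each coordinate of the label varies by at most $\eta$. This needs $\lesssim\eta^{-m-1}$ classes in all.
3. Cut each class into *groups* according to $\lfloor\sqrt{d_v}\rfloor$, and set aside all groups with fewer than $1/\eta$ vertices.

The vertices set aside have total degree $\lesssim M^{1-\varepsilon}+\eta^{-m-2}\Delta^{3/2}\lesssim M^{1-\varepsilon}$. They remain in the graph, but from now on they are omitted from bins, classes and sums.

Let $\pi_{uv}$ be the average of $p$ over the product of the bins of $u$ and $v$. For classes $A,B$, we write $\pi_{AB}$ for its value on $A\times B$. For $u,v$ in different classes, let $P_{uv}$ be the average of $p$ over the product of their groups.

By (2.2), $\sum_k|p_{uk}-p_{u'k}|\le|d_u-d_{u'}|+2p_{uu'}$. The average of this bound over $u'$ in the bin of $u$ is at most $3\eta d_u$. Averaging one coordinate at a time and using Jensen's inequality, we obtain

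$$\sum_{u,v}|P_{uv}-\pi_{uv}|\lesssim\eta M,\qquad\sum_v(P_{uv}+\pi_{uv})\lesssim d_u.\tag{3.1}$$

Give the class $A$ the measure $\mu(A)=M^{-1}\sum_{v\in A}d_v$, and use $\mu$ also for the product measures.

Let $\varphi(t)=\mathbb Ee^{itZ}$. For $|t|,|t'|\le T$, put
$$\Psi=t'\varphi(t')e^{itZ}-t\varphi(t)e^{it'Z}.$$
Let $\psi$ be the real or the imaginary part of $\Psi/(2T)$, so that $|\psi|\le1$. Define
$$y(A,B)=M^{-1/2}\sum_{u\in A,\,v\in B}\operatorname{Cov}(X_{uv},\psi),\qquad\|y\|_{\mathcal Z}=\sum_{(A,B)\in\mathcal Z}|y(A,B)|.$$

**Proposition 3.3 (The covariances are small).** $\sum_{A,B}|y(A,B)|\lesssim\delta^{1/42}$.

*Proof of Theorem 3.2 given Proposition 3.3.* Replace the labels in each class by a common one, and drop the edges at vertices set aside. By Theorem 2.1, this changes $W$ by a term of variance $\lesssim\eta^2M+M^{1-\varepsilon}$. Hence
$$|t'\varphi(t')\varphi'(t)-t\varphi(t)\varphi'(t')|=|\mathbb E[Z\Psi]|\lesssim\delta^{1/42}.$$
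The fourth moment of $Z$ is bounded, so $\varphi(t')=1+O(t'^2)$ and $\varphi'(t')=-\sigma^2t'+O(t'^2)$. Taking $t'=\delta^{1/84}$ gives
$$|\varphi'(t)+\sigma^2t\varphi(t)|\lesssim\delta^{1/84}.$$
Multiply by $e^{\sigma^2t^2/2}$ and integrate from $0$. ∎

We start the proof of Proposition 3.3 with three consequences of Theorem 2.1.

**Lemma 3.4 (First bounds on the covariances).** *For every set $\mathcal Z$ of pairs of classes:*

(a) $\|y\|_{\mathcal Z}^2\lesssim M^{-1}\sum_{(A,B)\in\mathcal Z}\sum_{u\in A,v\in B}\operatorname{Var}X_{uv}$;

(b) $\|y\|_{\mathcal Z}\lesssim\mu(\mathcal Z)^{1/6}$;

(c) $\sum_A|\sum_By(A,B)|\lesssim M^{-\varepsilon/2}$.

*Proof.* For (a), apply Theorem 2.1 with the signs of $y$ as weights. Part (c) follows in the same way: the degrees are fixed, so $\sum_By(A,B)$ can be expressed through the edges between $A$ and the vertices set aside.

For (b), recall that the vertices are numbered by decreasing degree. For $u\ne v$, (2.2) shows that at least $uv/2$ ordered pairs have edge probability at least $p_{uv}$. Thus $p_{uv}\le2M/(uv)$. For $\zeta>0$, the vertices with $vd_v<\zeta M$ have total degree $\lesssim\zeta M$. Between the other vertices, $p_{uv}\le2d_ud_v/(\zeta^2M)$. The right-hand side of (a) is therefore $\lesssim\zeta+\mu(\mathcal Z)/\zeta^2$. Take $\zeta=\mu(\mathcal Z)^{1/3}$. ∎

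### 3.2 Switchings and their linearization

Let $A_1,\dots,A_4$ be distinct classes with maximal degrees $D_1,\dots,D_4$, where indices are taken modulo $4$. Note that $|A_r|\le2M/D_r$. We call the quadruple *admissible* if $D_rD_{r+1}\le\rho M$ for all $r$.

For $s=(v_1,\dots,v_4)\in A_1\times\dots\times A_4$, write $X_{12}$ for $X_{v_1v_2}$, and so on. Define
$$j_s(X)=X_{12}X_{34}(1-X_{23})(1-X_{41})-X_{23}X_{41}(1-X_{12})(1-X_{34}),\qquad\mathcal J=\sum_sj_s.$$
The two terms indicate that $s$ can be switched in one direction or the other. We also evaluate this polynomial at other arrays $Y$ with entries in $[0,1]$. Its derivative is

$$\partial_{12}j_s(Y)=Y_{34}-Y_{23}Y_{34}-Y_{41}Y_{34}+Y_{23}Y_{41}\in[0,\,Y_{34}+Y_{23}Y_{41}].\tag{3.2}$$

Rotating or reflecting the four positions changes $j_s$ at most by a sign.

**Lemma 3.5 (Switching identity).** *We have $\mathbb E\mathcal J=0$ and $|\operatorname{Cov}(\mathcal J,\psi)|\lesssim M\sqrt\Delta$.*

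*Proof.* Let $I_s$ be the first term of $j_s$, and let $G^s$ be the switched graph. For every function $F$,
$$\mathbb E[j_sF]=\mathbb E\big[I_s\,(F(G)-F(G^s))\big].$$
In particular, $\mathbb E\mathcal J=0$. The difference $b_s=W(G)-W(G^s)$ is deterministic and at most $4$ in modulus. With $\Gamma=\sum_sb_sI_s$, the bound $\sum_sI_s\le M^2$ gives
$$\mathbb E[\mathcal Je^{itZ}]=itM^{-1/2}\,\mathbb E[\Gamma e^{itZ}]+O(M).$$

We bound $\operatorname{Var}\Gamma$ by (2.5). For one vertex, $|\Gamma(v_r)|\lesssim d_{v_r}M$. For the two edges of $I_s$, we have $|\Gamma(v_1,v_2)|\lesssim MX_{12}$ and $|\Gamma(v_3,v_4)|\lesssim MX_{34}$. For the other pairs, $|\Gamma(v_r,v_{r'})|\lesssim d_{v_r}d_{v_{r'}}$. Hence $\operatorname{Var}\Gamma\lesssim\Delta M^3$, and
$$\big|\mathbb E[\mathcal Je^{itZ}]-it\varphi(t)M^{-1/2}\,\mathbb E\Gamma\big|\lesssim M\sqrt\Delta.$$
In $\mathbb E[\mathcal J\Psi]$, the two terms containing $\mathbb E\Gamma$ cancel. ∎

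The natural scale for the fluctuations of $\mathcal J$ is $M^{3/2}$. The next lemma shows that $\mathcal J$ is linear at this scale.

**Lemma 3.6 (Linearization).** *For an admissible quadruple, let*
$$R=\mathcal J(X)-\mathcal J(P)-\sum_e\partial_e\mathcal J(P)(X_e-P_e),$$
*where $e$ runs over the pairs of vertices in consecutive classes. Then*
$$|\mathbb ER|\lesssim M\sqrt{\rho M\Delta},\qquad\operatorname{Var}R\lesssim\rho M^2\Delta^{3/2}.$$

*Proof. Step 1: the derivatives.* Let $\Lambda$ be the maximum of $|\partial_e\mathcal J(Y)-\partial_e\mathcal J(P)|$ over all $e$ and all $Y$ on the segment from $P$ to $X$. We claim that

$$\mathbb E\Lambda^2\lesssim\rho M\Delta.\tag{3.3}$$

Let $v\in A_r$, and let $f:A_{r\pm1}\to[0,1]$ be constant on groups. Degrees in the group of $v$ differ by at most $2\sqrt{D_r}$. By (2.2) and Lemma 2.2, with probability $1-O(M^{-10})$,
$$\Big|\sum_xf_x(X_{vx}-P_{vx})\Big|\lesssim\sqrt{D_r}.$$
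We use this for a bounded number of functions $f$ at each vertex. The exceptional event is harmless, since $\Lambda\lesssim M^2$.

Now sum (3.2) over $v_3$ and $v_4$. The first term deviates from its value at $P$ by a centred edge statistic of variance $\lesssim M$. For the second term, put $\nu_{v_3}=\sum_{v_4}P_{34}\le D_3$. Its deviation is
$$\sum_{v_3}Y_{23}\sum_{v_4}(Y_{34}-P_{34})+\sum_{v_3}(Y_{23}-P_{23})\nu_{v_3},$$
which is $\lesssim D_2\sqrt{D_3}+\sqrt{D_2}\,D_3\lesssim\sqrt{\rho M\Delta}$ in modulus. The last two terms are handled in the same way, with $(D_1,D_4)$ and $(D_1,D_2)$ in place of $(D_2,D_3)$. This proves (3.3). The bound on $\mathbb ER$ follows from $|R|\le\Lambda\sum_e|X_e-P_e|\lesssim\Lambda M$.

*Step 2: two vertices of one group.* Write $R=\sum_sR_s$, where $R_s$ is the remainder for $j_s$. For $r\in S$, let $v_S'$ be obtained from $v_S$ by replacing $v_r$ with a uniform vertex of its group. We claim that

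$$\sum_{v_S}\mathbb E\big(R(v_S)-R(v'_S)\big)^2\lesssim\rho M^2\Delta^{3/2}.\tag{3.4}$$

By symmetry, take $r=1$. The quantities $R(v_S)$ and $R(v'_S)$ are values of the same polynomial of degree at most two, at the neighbourhoods of $v_1$ and $v_1'$. The midpoint rule is exact for such polynomials, so
$$R(v_S)-R(v'_S)=\sum_{u\in A_2\cup A_4}(X_{v_1u}-X_{v_1'u})\,\ell_u,$$
where $\ell_u$ is the partial derivative at the midpoint of the two neighbourhoods. It equals the average of the derivatives at the two ends, and it is constant on $\{v_1,v_1'\}$-fibres. Thus (2.3) applies. We use it with
$$|d_{v_1}-d_{v_1'}|\le\min\big(2\sqrt{D_1},\,|\mathcal D_{\{v_1,v_1'\}}|\big).$$
By symmetry again, it suffices to bound the part with $u=v_2\in A_2$.

Suppose first that $3,4\notin S$, so that $|\ell_u|\le\Lambda$. If $2\notin S$, the conditional second moment is $\lesssim D_1\Lambda^2$. If $2\in S$, only one $u$ contributes, and the square is at most $(X_{v_1v_2}+X_{v_1'v_2})\Lambda^2$. In both cases, the total is $\lesssim M\,\mathbb E\Lambda^2\lesssim\rho M^2\Delta$.

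In the remaining cases, Cauchy–Schwarz in (2.3) bounds the conditional second moment by
$$C\sqrt\Delta\sum_{v_2}(X_{v_1v_2}+X_{v_1'v_2})\,\ell_{v_2}^2.$$
Put $X^*=X+P$. By (3.2), $|\ell_{v_2}|$ is at most the sum of
$$X^*_{34}+X^*_{23}\,(X^*_{v_4v_1}+X^*_{v_4v_1'})$$
over those of $v_3,v_4$ that are not fixed by $S$. Summing $\ell_{v_2}^2$ over those that are fixed gives, up to a constant,
$$\begin{cases}MD_3+D_2D_1^2&\text{if }3\in S,\ 4\notin S,\\ MD_4+D_1D_2^2&\text{if }3\notin S,\ 4\in S,\\ M+D_1D_2&\text{if }3,4\in S.\end{cases}$$
Each of these is $\lesssim\rho M\Delta$. The sum over $v_1$ and $v_2$ contributes a factor of at most $2M$. This proves (3.4).

*Step 3: recursion.* For non-empty $S$, let $V_S=\sum_{v_S}\operatorname{Var}R(v_S)$. Let $\mathbf g=\prod_{r\in S}g_r$ run over products of groups $g_r\subseteq A_r$, and put $R_{\mathbf g}=\sum_{v_S\in\mathbf g}R(v_S)$. Compare $R(v_S)$ with its average over $\mathbf g$, one coordinate at a time. By (3.4),
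$$V_S\lesssim\rho M^2\Delta^{3/2}+\sum_{\mathbf g}\frac{\operatorname{Var}R_{\mathbf g}}{|\mathbf g|}.$$

Apply (2.5) to $R_{\mathbf g}$, and consider the term belonging to a set $S'$ of one or two positions. By Cauchy–Schwarz over the coordinates in $S\setminus S'$, its contribution to the last sum is at most $4\eta^{|S\cap S'|}V_{S\cup S'}$, since every group has at least $1/\eta$ vertices. Therefore
$$V_S\lesssim\rho M^2\Delta^{3/2}+\eta V_S+\sum_{S''\supsetneq S}V_{S''}.$$
The middle term is absorbed by the left-hand side. Downward induction on $|S|$ gives $V_S\lesssim\rho M^2\Delta^{3/2}$, and one more application of (2.5) bounds $\operatorname{Var}R$. ∎

We next replace $P$ by $\pi$. For each quadruple, put $U=\sum_e\partial_e\mathcal J(\pi)X_e$.

**Lemma 3.7 (Switching relations between classes).** *With sums over all admissible quadruples,*
$$\sum|\mathcal J(\pi)|\lesssim\rho\eta M^2,\qquad\sum|\operatorname{Cov}(U,\psi)|\lesssim\rho\sqrt\eta\,M^{3/2}.$$

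*Proof.* First use $P$ in place of $\pi$, also in the definition of $U$. The linear term in $R$ has mean zero, so $\mathcal J(P)=-\mathbb ER$. By Lemmas 3.5 and 3.6, one quadruple contributes $\lesssim\rho M^{2-3\varepsilon/4}$ to the first sum and $\lesssim\rho M^{3/2-3\varepsilon/4}$ to the second. There are $\lesssim\eta^{-4m-4}\le M^{2\varepsilon/5}$ quadruples, so both bounds hold for $P$.

By (3.1), (3.2) and admissibility, the absolute derivatives at a given edge, summed over all quadruples, are $\lesssim\rho M$ along the segment from $P$ to $\pi$. Together with (3.1), this proves the first bound.

For the second, add the changes in $U$ over all quadruples, with arbitrary signs. The result is an edge statistic. Let $e_v=d_v^{-1}\sum_x|P_{vx}-\pi_{vx}|$. By (3.1), $e_v\lesssim1$ and $\sum_vd_ve_v\lesssim\eta M$. The change in (3.2) is at most a constant times
$$|P_{34}-\pi_{34}|+|P_{23}-\pi_{23}|(\pi_{34}+\pi_{41})+|P_{41}-\pi_{41}|(\pi_{34}+P_{23}).$$
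Summing over $v_3,v_4$ in admissible quadruples shows that the weight of the edge $v_1v_2$ is $\lesssim\eta M+\rho M(e_{v_1}+e_{v_2})$ in modulus. By Theorem 2.1, the variance of the statistic is $\lesssim\rho^2\eta M^3$. The second bound follows. ∎

### 3.3 The region where switchings are plentiful

The relations of Lemma 3.7 are informative only where both edges and non-edges occur often enough. Put
$$\kappa(A,B)=\frac{|A||B|\,\pi_{AB}}{M\mu(A)\mu(B)},$$
so that $\int\kappa\,d\mu\le1$. Order the classes by their bins, and arbitrarily within each bin.

**Lemma 3.8 (Shape of the region).** *There is a set $\mathcal A$ of pairs of classes such that:*

(a) *for each $B$, the set $\{A:(A,B)\in\mathcal A\}$ is an interval;*

(b) *on $\mathcal A$ we have $1-\pi\ge\delta$ and $\kappa\ge\delta^3$, and the two maximal degrees have product at most $\rho M$;*

(c) $\|y\|_{\mathcal A^c}\lesssim\sqrt\delta$.

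*Proof.* For a bin $I$, let $D_I$ be its maximal degree, and let $\bar p(I,k)$ be the average of $p_{uk}$ over $u\in I\setminus\{k\}$. For a bin $K$, let $k^*$ be a vertex of maximal degree in $K$. Call $(I,K)$ *flexible* if $\bar p(I,k^*)\le1-\delta$, and *occupied* if $\pi_{IK}\ge\delta D_ID_K/M$.

Let $\mathcal A$ consist of the pairs of classes whose bins $(I,K)$ are flexible, with $(I',K)$ occupied for some bin $I'$ such that $D_{I'}\le D_I$. By (2.2), $\bar p(I,k)$ increases with $D_I$. This gives (a).

By (2.2) again, $\bar p(I,k)\le\bar p(I,k^*)$ for $k\in K$. Hence $\pi\le1-\delta$ on $\mathcal A$. Suppose that $I'\ne I$, and take $k\in K$ and $u'\in I'\setminus\{k\}$. Apply (2.1) to $u$ and $u'$, average over $u\in I\setminus\{k\}$, and use Lemma 2.2 at the vertex $k$. We obtain
$$\bar p(I,k)\ge\frac{D_I}{2D_{I'}}\,p_{u'k}\Big(1-\bar p(I,k)-\frac3{|I|-1}\Big)\ge\frac{\delta D_I}{4D_{I'}}\,p_{u'k}.$$
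Averaging over $u'$ and $k$ gives $\pi_{IK}\ge\delta^2D_ID_K/(8M)$. This also holds when $I'=I$, and it implies (b).

A pair outside $\mathcal A$ is either not occupied or not flexible. Pairs of the first kind carry $O(\delta M)$ edges in expectation. For pairs of the second kind and $k\in K$, concavity gives
$$\sum_{u\in I}\operatorname{Var}X_{uk}\le|I\setminus\{k\}|\,\big(\delta\,\bar p(I,k)+\bar p(I,k^*)-\bar p(I,k)\big).$$
By (2.2), the sum over $I$ is at most $\delta d_k+d_{k^*}-d_k\le2\delta d_k$. Lemma 3.4(a) now gives (c). ∎

On $\mathcal A$, define
$$g(A,B)=\frac{y(A,B)}{\mu(A)\mu(B)\,\kappa(A,B)\,(1-\pi_{AB})}.$$

**Lemma 3.9 (Approximate potentials).** *There are real functions $\alpha,\beta$ on the classes such that*
$$|g(A,B)-\alpha(A)-\beta(B)|\le\delta$$
*on all of $\mathcal A$ except a set of measure $\lesssim\delta$.*

*Proof.* Let $\mathcal Q$ be the set of quadruples with $\{A_1,A_3\}\times\{A_2,A_4\}\subseteq\mathcal A$. On $\mathcal Q$, put
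$$\nabla g=g(A_1,A_2)-g(A_3,A_2)+g(A_3,A_4)-g(A_1,A_4).$$
We first show that

$$\int_{\mathcal Q}|\nabla g|\,d\mu\lesssim\delta^{-12}\eta^{1/24}\le\delta^7.\tag{3.5}$$

A quadruple in $\mathcal Q$ with distinct classes is admissible. Let $w=\pi_{12}\pi_{34}(1-\pi_{23})(1-\pi_{41})$. A direct computation gives
$$\pi_e(1-\pi_e)\,\partial_ej_s(\pi)=\pm w+O(|j_s(\pi)|),$$
with the plus sign for $e=12,34$ and the minus sign for $e=23,41$. Since $y(A,B)=|A||B|\pi_{AB}(1-\pi_{AB})g(A,B)/M$, it follows that

$$\sqrt M\operatorname{Cov}(U,\psi)=w\prod_r|A_r|\cdot\nabla g+O\Big(|\mathcal J(\pi)|\sum|g|\Big),\tag{3.6}$$

where the last sum is over the four pairs. By Lemma 3.8(b), $w\prod_r|A_r|\ge\delta^8M^2\prod_r\mu(A_r)$. By Lemma 3.4(b),

$$\int_{\mathcal Z}|g|\,d\mu\lesssim\delta^{-4}\mu(\mathcal Z)^{1/6}\qquad(\mathcal Z\subseteq\mathcal A).\tag{3.7}$$

Call a quadruple exceptional if two of its classes coincide, or if $|\mathcal J(\pi)|>\sqrt\eta\,M^2\prod_r\mu(A_r)$. By (3.6), (3.7) and Lemma 3.7, the other quadruples contribute $\lesssim\delta^{-12}\sqrt\eta$ to (3.5).

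By Lemma 3.7, the exceptional quadruples have measure $\zeta\lesssim\rho\sqrt\eta$. For each of the four positions in $\nabla g$, the pairs whose exceptional extensions have measure above $\sqrt\zeta$ form a set of measure at most $\sqrt\zeta$. Applying (3.7) to this set and to its complement bounds the exceptional contribution by $\lesssim\delta^{-4}\zeta^{1/12}$. This proves (3.5).

Now cut the ordered classes into consecutive intervals $\Omega_1,\Omega_2,\dots$, each of measure between $\delta$ and $3\delta$. Let
$$Y_r=\{B:\ \Omega_r\times\{B\}\subseteq\mathcal A\}.$$
By Lemma 3.8(a), the rectangles $\Omega_r\times Y_r$ cover $\mathcal A$ up to measure $6\delta$, and $\{r:B\in Y_r\}$ is an interval for each $B$. Call $B$ bad if it lies in a set $Y_r$ or $Y_r\cap Y_{r+1}$ of measure below $\delta^2$. The bad classes have measure at most $2\delta$.

Using averages with respect to $\mu$, with empty averages equal to zero, define
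$$\beta_r(B)=\operatorname*{avg}_{A\in\Omega_r}g(A,B),\qquad\alpha_r(A)=\operatorname*{avg}_{B\in Y_r}\big(g(A,B)-\beta_r(B)\big),\qquad\gamma_r=\operatorname*{avg}_{Y_r\cap Y_{r+1}}(\beta_{r+1}-\beta_r).$$
Both $g-\alpha_r-\beta_r$ and $\beta_{r+1}-\beta_r-\gamma_r$ are averages of $\nabla g$. Whenever the relevant set of classes $B$ has measure at least $\delta^2$, (3.5) bounds their $L^1$ norms by $\lesssim\delta^{-4}\delta^7=\delta^3$.

Let $r(B)$ be the first $r$ with $B\in Y_r$, and set
$$\alpha(A)=\alpha_r(A)+\sum_{l<r}\gamma_l\quad(A\in\Omega_r),\qquad\beta(B)=\beta_{r(B)}(B)-\sum_{l<r(B)}\gamma_l.$$
If there is no such $r$, put $\beta(B)=0$. On $\Omega_r\times Y_r$,
$$g-\alpha-\beta=(g-\alpha_r-\beta_r)+\sum_{l=r(B)}^{r-1}(\beta_{l+1}-\beta_l-\gamma_l).$$
There are at most $1/\delta$ intervals. On the union of the rectangles, with the bad classes omitted, the $L^1$ norm of $g-\alpha-\beta$ is therefore $\lesssim\delta^2$. Markov's inequality completes the proof. ∎

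### 3.4 Proof of Proposition 3.3

Let $\mathcal G\subseteq\mathcal A$ be the set where $|g-\alpha-\beta|\le\delta<|g|$. The pairs in $\mathcal A$ with $|g|\le\delta$ contribute at most $\delta\int\kappa\,d\mu\le\delta$ to $\sum|y|$. Together with Lemmas 3.4(b), 3.8(c) and 3.9, this gives
$$\|y\|_{\mathcal G^c}\lesssim\delta^{1/6}.$$

The potentials may be large, so we replace them by their ranks. Put
$$F(x)=\tfrac12\mu(\alpha<x)+\tfrac12\mu(\alpha\le x),\qquad h(A,B)=F(\alpha(A))-F(-\beta(B)).$$
Since $y$ is symmetric and $0\le F\le1$, Lemma 3.4(c) gives $|\sum_{A,B}yh|\lesssim M^{-\varepsilon/2}$. On $\mathcal G$, the numbers $y$ and $\alpha+\beta$ have the same strict sign, so $yh=|y||h|$. Consequently,
$$\sum_{\mathcal G}|y||h|\lesssim\delta^{1/6}.$$

On $\mathcal G$, the number $|h(A,B)|$ is at least half the measure of the classes whose value of $\alpha$ lies in the closed interval between $\alpha(A)$ and $-\beta(B)$. So the part of $\mathcal G$ where $|h|\le x$ has measure at most $4x$. By Lemma 3.4(b),
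$$\|y\|_{\mathcal G}\lesssim\delta^{1/6}/x+x^{1/6}.$$
Take $x=\delta^{1/7}$. This proves Proposition 3.3, and with it Theorem 3.2. ∎

## 4 Applications to Spearman's rho

In [12], Spearman's rho is computed by ranking the degrees at the two ends of the $M$ directed edges, with ties broken independently at random. We use its conditional expectation $\bar\rho(G)$ given the graph, which removes the noise of the tie-breaking.

Let $r_v$ be the average rank of an edge end at $v$, and put $f_v=(r_v-(M+1)/2)/M$. These numbers depend only on the degrees, and satisfy $|f_v|\le1/2$ and $\sum_vd_vf_v=0$. Then
$$\bar\rho(G)=\frac{24M}{M^2-1}\,W,\qquad W=\sum_{u<v}f_uf_vX_{uv}.$$
Theorem 2.1 gives $\operatorname{Var}\bar\rho(G)=O(1/M)$ for every degree sequence. Under Condition 3.1, Theorem 3.2 applies with labels $z_v=f_v+1/2$. We now examine the variance in two regimes.

### 4.1 Scale-free graphs

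Let $\nu=M^{-1}\sum_vd_vf_v^2$. It is bounded away from zero as long as no single degree carries a share of $M$ approaching one.

**Theorem 4.1 (Null distribution of Spearman's rho).** *Suppose that the vertices of degree above $M^{1/5}$ have total degree $O(M^{1-\varepsilon})$ for some $\varepsilon>0$, and that $\liminf\nu>0$. Then*
$$\sqrt{M/2}\;\frac{\bar\rho(G)-\mathbb E\bar\rho(G)}{12\nu}\xrightarrow{d}N(0,1).$$

The first hypothesis holds whenever $\#\{v:d_v\ge x\}\le Cnx^{-\gamma}$ for some $\gamma>1$. The theorem thus covers the whole range $\gamma\in(1,2]$ of finite mean and infinite variance.

*Proof.* By Theorem 3.2, it suffices to show that $\operatorname{Var}W=(\nu^2/2+o(1))M$.

Let $E_0$ be the set of directed edges whose two ends have degree at most $M^{1/5}$. For functions $a,b$ on the vertices that are bounded by $1$, put $S(a,b)=\sum_{(i,j)\in E_0}a_ib_j$ and $\langle a\rangle=M^{-1}\sum_vd_va_v$. Define
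$$B(a,b)=\sum_{(i,j),(i',j')\in E_0}(a_i-a_{i'})(b_j-b_{j'})=2S(1,1)S(a,b)-2S(a,1)S(1,b).$$
All but $O(M^{7/5})$ of these pairs of edges can be switched to $(i,j'),(i',j)$. This switching is an involution that changes the sign of the summand, so $\mathbb EB(a,b)=O(M^{7/5})$. Since $S(a,1)=M\langle a\rangle+O(M^{1-\varepsilon})$, Theorem 2.1 gives

$$S(a,b)/M-\langle a\rangle\langle b\rangle\to0\quad\text{in }L^2.\tag{4.1}$$

The same switching decreases $W$ by $(f_i-f_{i'})(f_j-f_{j'})$. Therefore
$$\operatorname{Cov}(B(f,f),W)=\tfrac12\,\mathbb E\sum(f_i-f_{i'})^2(f_j-f_{j'})^2+o(M^2)=(2\nu^2+o(1))M^2,$$
where the last step expands the squares and uses (4.1).

Finally, $S(1,1)-M$, $S(f,f)-2W$ and $S(f,1)$ are edge statistics with bounded weights, supported on the edges outside $E_0$. Each is $O(M^{1-\varepsilon})$ and has variance $O(M^{1-\varepsilon})$. The inequality
$$\operatorname{Var}(YY')\le2\|Y\|_\infty^2\operatorname{Var}Y'+2\|Y'\|_\infty^2\operatorname{Var}Y$$
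then gives $\operatorname{Var}(B(f,f)-4MW)=o(M^3)$. Hence $4M\operatorname{Var}W=(2\nu^2+o(1))M^2$. ∎

### 4.2 Graphs of large average degree

If $M\ge n^{3/2+\varepsilon'}$ for some $\varepsilon'>0$, then all degrees are below $M^{2/3-\varepsilon}$ for a suitable $\varepsilon>0$. Theorem 3.2 then holds with no further assumption on the degrees.

For dense graphs there is a simple lower bound on the variance. Split the vertices into pairs. Any two pairs span a $4$-cycle, and these cycles are edge-disjoint. Given the graph up to switchings on these cycles, the switchable cycles are in independent uniform states. Averaging over the pairing gives
$$\operatorname{Var}W\ge c\,n^{-2}\sum_sb_s^2\,\mathbb EI_s,$$
where $c>0$ is absolute, $s$ runs over all quadruples of distinct vertices, and $b_s,I_s$ are as in Lemma 3.5. Thus $\liminf\sigma>0$ whenever the expected number of switchings that change $W$ by at least a fixed amount is of order $n^4$.

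## 5 Discussion

The results justify $z$-scores for rank correlations under degree-preserving randomization. For scale-free graphs, Theorem 4.1 gives the standard deviation directly from the degrees. The statistic must be centred at its mean in the uniform model, which contains the dependencies forced by simplicity. We have not derived a formula for this mean. By Theorem 2.1, however, $r$ independent samples estimate it with error $O((rM)^{-1/2})$, so the number of samples needed does not grow with the network.

Three cases remain open. The first is that of hubs of degree above $M^{2/3-\varepsilon}$ that carry a substantial share of the edges. The exponent $2/3$ comes from comparing a vertex of degree $d$ with others of degree $d+O(\sqrt d)$, and we do not expect it to be a true threshold. The second is that of arbitrary bounded weights $a_{uv}$, rather than functions of vertex labels. The third is that of statistics whose variance is of much smaller order than $M$. We conjecture that, for all degree sequences, every edge statistic with bounded weights and diverging variance is asymptotically normal.

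## References

1. Y. Alimohammadi, N. Anari, K. Shiragur and T.-D. Vuong. Fractionally log-concave and sector-stable polynomials: counting planar matchings and more. *STOC*, 2021.
2. A. D. Barbour and A. Röllin. Central limit theorems in the configuration model. *Ann. Appl. Probab.* 29, 2019.
3. A. Barvinok and J. A. Hartigan. The number of graphs and a random graph with a given degree sequence. *Random Structures Algorithms* 42, 2013.
4. P. Caputo. On the spectral gap of the Kac walk and other binary collision processes. *ALEA* 4, 2008.
5. X. Chen, Z. Chen and X. Zhang. Degree-free spectral independence for log-concave Holant measures. arXiv:2609.18835, 2026.
6. P. Diaconis and M. Shahshahani. Time to reach stationarity in the Bernoulli–Laplace diffusion model. *SIAM J. Math. Anal.* 18, 1987.
7. W. Fu, Q. Qin and G. Wang. Spectral gap for the binary fixed-margin swap chain. arXiv:2606.22636, 2026.
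8. P. Gao and N. Wormald. Enumeration of graphs with a heavy-tailed degree sequence. *Adv. Math.* 287, 2016.
9. O. J. Heilmann and E. H. Lieb. Theory of monomer-dimer systems. *Comm. Math. Phys.* 25, 1972.
10. W. Hoeffding. A combinatorial central limit theorem. *Ann. Math. Statist.* 22, 1951.
11. R. van der Hofstad, P. van der Hoorn, N. Litvak and C. Stegehuis. Limit theorems for assortativity and clustering in null models for scale-free networks. *Adv. Appl. Probab.* 52, 2020.
12. R. van der Hofstad and N. Litvak. Degree-degree dependencies in random graphs with heavy-tailed degrees. *Internet Math.* 10, 2014; arXiv:1202.3071.
13. R. Imai. Normal approximation of the numbers of isolated edges and isolated 2-stars in uniform simple graphs with given vertex degrees. arXiv:2605.08706, 2026.
14. M. Isaev and B. D. McKay. Complex martingales and asymptotic enumeration. *Random Structures Algorithms* 52, 2018.
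15. S. Janson. Random graphs with given vertex degrees and switchings. *Random Structures Algorithms* 57, 2020.
16. A. Liebenau and N. Wormald. Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph. *J. Eur. Math. Soc.* 26, 2024.
17. S. Maslov and K. Sneppen. Specificity and stability in topology of protein networks. *Science* 296, 2002.
18. B. Mehrdad. Graphs versus loopless digraphs with a given degree sequence, and convergence of uniformly random graphs at every density. arXiv:2611.02191, 2026.
19. M. E. J. Newman. Assortative mixing in networks. *Phys. Rev. Lett.* 89, 2002.
20. OpenAI. Polynomial mixing of the switch chain for every graphical degree sequence. Preprint, github.com/openai/math, 2026.
21. A.-E. Patularu and P. van der Hoorn. Limiting behavior of degree-degree metrics under local convergence in probability. arXiv:2602.17289, 2026.
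22. C. Stein. *Approximate Computation of Expectations.* IMS, 1986.
23. S. R. S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions II. In *Asymptotic Problems in Probability Theory: Stochastic Models and Diffusions on Fractals*, Longman, 1993.
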